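# A residue proof that Webster's algebras categorify tensor products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Webster proved that the Kac–Moody 2-category acts on modules over his tensor product algebras, and that their Grothendieck groups are tensor products of integrable highest weight modules. We give a short direct proof, valid for every symmetrizable type, every field and all parameters. Adding a strand imposes one relation, and a natural map sends this relation to an invertible Laurent series. Dividing by this series and taking a residue gives the second adjunction and then all relations of the 2-category. We use neither the cyclotomic categorification theorem nor any comparison between presentations of the 2-category.

## 1. Introduction

Let $\mathfrak g$ be a symmetrizable Kac–Moody algebra with simple roots $\alpha_i$, $i\in I$. Put $d_i=(\alpha_i,\alpha_i)/2$, $q_i=q^{d_i}$, $\mu^i=\alpha_i^\vee(\mu)$ and $\mathcal A=\mathbb Z[q^{\pm1}]$. The quantum group $U$ has coproduct
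$$\Delta E_i=E_i\otimes1+\tilde K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes\tilde K_i^{-1}+1\otimes F_i,$$
where $\tilde K_i$ acts in weight $\mu$ by $q_i^{\mu^i}$. For dominant $\lambda$, let $V_\lambda$ be the simple module with highest weight vector $v_\lambda$, and let $V^{\mathcal A}_\lambda=U^-_{\mathcal A}v_\lambda$ be its divided power form.

Fix a field $\Bbbk$ and polynomials $Q_{ij}(u,v)=Q_{ji}(v,u)$ with $Q_{ii}=0$. For $i\ne j$, the polynomial $Q_{ij}$ is homogeneous of degree $-2(\alpha_i,\alpha_j)$, where $\deg u=2d_i$ and $\deg v=2d_j$. Its coefficient $t_{ij}$ of $u^{-\alpha_i^\vee(\alpha_j)}$ is nonzero. Put $t_{ii}=1$. Let $\mathcal U$ be the associated Khovanov–Lauda 2-category [KL3], as presented in [CL, §2] with $r_i=1$.

For dominant weights $\underline\lambda=(\lambda_1,\dots,\lambda_\ell)$, let $T^{\underline\lambda}$ be Webster's algebra, recalled in §2. It has a projective module $P_w$ for each word $w$ obtained by inserting elements of $I$ into $\underline\lambda$. Define vectors recursively by
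$$v_\emptyset=1,\qquad v_{wi}=F_iv_w,\qquad v_{w\lambda}=v_w\otimes v_\lambda.$$
We write $K_0$ for the Grothendieck group of finitely generated graded projectives. As in [W1], $(qM)_d=M_{d+1}$.

**Theorem** (Webster [W1, Theorem A]).

(a) *Induction and restriction define an action of $\mathcal U$ on the category $\mathfrak V^{\underline\lambda}$ of finite-dimensional graded $T^{\underline\lambda}$-modules. The action preserves projectives.*

(b) *There is a unique $U_{\mathcal A}$-module isomorphism $V^{\mathcal A}_{\lambda_1}\otimes\cdots\otimes V^{\mathcal A}_{\lambda_\ell}\to K_0(T^{\underline\lambda})$ with $v_w\mapsto[P_w]$.*

(c) *The natural map from $K_0(T^{\underline\lambda})$ to the Grothendieck group of the abelian category $\mathfrak V^{\underline\lambda}$ becomes an isomorphism over $\mathbb Z((q))$.*

### Earlier proofs

Webster's proof [W1], revised in [W2], has four stages:

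1. Prove nondegeneracy for auxiliary parabolic 2-categories.
2. Deduce the action on cyclotomic quotients, which is the case $\ell=1$.
3. Pass to general $\ell$ through a further 2-category with red strands.
4. Identify $K_0$, which in [W1] uses a form built from the quasi-R-matrix and a count of simples by standardization functors.

For $\ell=1$, the most direct earlier route I know is due to Kang and Kashiwara [KK]. They use intertwiners to prove that a sequence of bimodules is exact, and deduce the commutation isomorphisms. Further work is then needed to obtain an action of $\mathcal U$. Kashiwara [Ka] proves biadjointness in three cases according to the weight, and Shan, Varagnolo and Vasserot [SVV] check the remaining relations. Alternatively, one can apply Brundan's theorem [Br] that Rouquier's 2-category is isomorphic to $\mathcal U$; see also [CL].

### What is new

The theorem is Webster's, and the contribution here is the proof. Its central points are the recursion in Lemma 3 and the resulting closed formula
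$$\operatorname{tr}(x)=\operatorname{Res}\ \Theta(x)\,\Theta(\omega)^{-1}$$
for the nontrivial counit. One identity, Lemma 4, then gives biadjointness, the commutation relations and the cyclicity of crossings.

The argument treats all $\ell$ at once. It needs no intertwiners, no auxiliary 2-category, and no division into cases by the sign of the weight. The computation of $K_0$ needs neither the quasi-R-matrix nor standard modules. For $\ell=1$ it reproves the categorification and biadjointness theorems for cyclotomic quotients over a field.

Several ideas are borrowed:

- Dragging a strand to the far left, and the sliding argument in Lemma 2, come from [KK]. The series $\Theta(\omega)$ is familiar from the cyclotomic case [KK, SVV].
- The use of reflection to halve the work follows [Ka].
- Generating series for bubbles are used systematically in [BSW].
- Lemma 5 adapts the argument of [KL1, §3.2].

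### Quoted results

We use only the following standard facts.

**(F1)** A quiver Hecke algebra, for any colours and any polynomials with $Q_{ij}(u,v)=Q_{ji}(v,u)$ and $Q_{ii}=0$, has a basis consisting of one reduced diagram for each permutation and bottom word, with arbitrary numbers of dots at one chosen point of each strand [R, Theorem 3.7; KL1].

**(F2)** The nilHecke algebra $NH_r$ is a graded matrix algebra of size $[r]!$ over the symmetric polynomials. The element $\epsilon_r=y_1^{r-1}\cdots y_{r-1}\psi_{w_0}$ is a primitive idempotent [KL1, §2.2].

**(F3)** $V_\lambda$ is the quotient of the Verma module $M_\lambda$ by the submodule generated by the $F_i^{\lambda^i+1}v_\lambda$ [L, 3.5.6, 6.2.3]. On a weight-graded $\mathbb Q(q)$-space, locally nilpotent operators $E_i,F_i$ of weights $\pm\alpha_i$ that satisfy the commutator relations of $U$ also satisfy the Serre relations [KMPY, Proposition B.1].

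**(F4)** Used only for (c): $V_\lambda^{\mathcal A}$ has an $\mathcal A$-valued form for which $E_i$ and $F_i$ are adjoint up to powers of $q$, and whose Gram matrix in the canonical basis lies in $1+q\operatorname{Mat}(\mathbb Z[q])$. This is [L, 19.3.3], twisted by the bar involution.

## 2. Adding one strand

A *letter* is either an element of $I$ (black) or a dominant weight (red). The weight of a word is the sum of its red letters minus the simple roots of its black letters. For red $\lambda$ put
$$Q_{i\lambda}(u,v)=Q_{\lambda i}(v,u)=u^{\lambda^i},\qquad t_{i\lambda}=1.$$

Let $A_n$ be the algebra of diagrams on $n$ strands labelled by letters, with no dots on red strands and no crossings of two red strands. It is generated by idempotents $e(w)$, dots $y_k$ and crossings $\psi_k$. Indices count strands of both colours, and forbidden generators are read as zero. Besides isotopy, the relations are
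$$y_k\psi_k-\psi_ky_{k+1}=\psi_ky_k-y_{k+1}\psi_k=\delta_{w_k,w_{k+1}},\qquad \psi_k^2=Q_{w_kw_{k+1}}(y_k,y_{k+1}),$$
$$\psi_k\psi_{k+1}\psi_k-\psi_{k+1}\psi_k\psi_{k+1}=\delta_{w_k,w_{k+2}}\frac{Q_{w_kw_{k+1}}(y_k,y_{k+1})-Q_{w_kw_{k+1}}(y_{k+2},y_{k+1})}{y_k-y_{k+2}}. \tag{1}$$
They are imposed on $e(w)$ when at most one of the strands involved is red. A dot on $i$ has degree $2d_i$. A crossing of $i$ with $j$ has degree $-(\alpha_i,\alpha_j)$, and one of $i$ with $\lambda$ has degree $d_i\lambda^i$.

Let $J_n$ be the ideal generated by the $e(w)$ with $w_1$ black, and put $T_n=A_n/J_n$. Thus $T_0=\Bbbk$. The algebra $\bigoplus_nT_n$ is a direct sum of unital components $T^{\underline\lambda}_\mu$, indexed by the red subword and the weight. Webster's algebra is $T^{\underline\lambda}=\bigoplus_\mu T^{\underline\lambda}_\mu$, and $P_w=T^{\underline\lambda}e(w)$. All formulas below are read one component at a time.

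Reflection in a horizontal line is an anti-involution $*$. It identifies the right modules of [W1] with our left modules.

For a letter $h$, let $e_h$ be the sum of the $e(w)$ with $w$ ending in $h$. Write $x|h$ for the diagram $x$ with a strand $h$ added on the right. This makes $A_{n+1}$ an $A_n$-bimodule, and we omit $|h$ when the context determines it.

**Lemma 1.** *We have $A_{n+1}=\sum_{k=1}^{n+1}\psi_k\cdots\psi_nA_n[y_{n+1}]$, and $e_\lambda A_{n+1}e_\lambda=A_n$ for red $\lambda$. For $i\in I$ and any letter $h$, the map*
$$(A_ne_i\otimes_{A_{n-1}}e_hA_n)\oplus\delta_{hi}A_n[y_{n+1}]\to e_hA_{n+1}e_i,\qquad (a\otimes b,g)\mapsto a\psi_nb+g,$$
*is an isomorphism. For $n=0$ the first summand is absent.*

*Proof.* The diagrams described in (F1) that have no red dots or red–red crossings span $A_n$. Indeed, modulo diagrams with fewer crossings, dots slide, braid moves hold and double crossings vanish.

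They are also independent. Give the red strands distinct new colours, with $Q=1$ between any two of these. The relations (1) hold in the quiver Hecke algebra on the enlarged set of colours, and our diagrams map to part of its basis (F1).

The first two assertions follow by sorting basis diagrams according to the endpoint of the last strand. In particular, $A_ne_i$ is free as a right $A_{n-1}$-module on the elements $\psi_k\cdots\psi_{n-1}y_n^re_i$. As $b$ runs through a basis of $e_hA_n$, the tensors $\psi_k\cdots\psi_{n-1}y_n^r\otimes b$ therefore form a basis of the first summand. They map to the basis diagrams whose permutation moves $n+1$. The second summand supplies the remaining basis diagrams. ∎

Put
$$D_{ih}=T_ne_i\otimes_{T_{n-1}}e_hT_n,\qquad \sigma(a\otimes b)=a\psi_nb,\qquad N=J_nA_{n+1}+A_{n+1}J_n.$$
Fix $i$ and write $z=y_{n+1}$. Tensoring Lemma 1 with $T_n$ on both sides gives a $T_n[z]$-bimodule
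$$B:=e_i(A_{n+1}/N)e_i=\sigma(D_{ii})\oplus T_n[z], \tag{2}$$
where $\sigma$ is injective and the decomposition is one of $T_n$-bimodules. Let $\pi:B\to D_{ii}$ be the projection.

Define $\omega=\omega_n\in e_iA_{n+1}e_i$ by
$$\omega_0=e_i,\qquad \omega_n=-\psi_n(\omega_{n-1}|i)\psi_n+\sum_{h\ne i}t_{ih}^{-1}\psi_n(\omega_{n-1}|h)\psi_n. \tag{3}$$
In each component, $\omega$ is a nonzero multiple of $p_i^*p_i$, where $p_i=\psi_1\cdots\psi_ne_i$. In this diagram the last strand travels to the far left and back, so $\omega\in J_{n+1}$.

**Lemma 2.**

1. *For red $\lambda$, we have $e_\lambda T_{n+1}e_\lambda=T_n$.*
2. *For $h\ne i$, the map $\sigma:D_{ih}\to e_hT_{n+1}e_i$ is an isomorphism.*
3. *The element $\omega$ commutes with $T_n[z]$ in $B$, and $e_iT_{n+1}e_i=B/T_n[z]\omega$.*

*Proof.* The case $n=0$ is clear, so let $n\ge1$. Let $f$ be the sum of the $e(w)$ with $w_1$ black. It commutes with $\psi_k\cdots\psi_n$ for $k\ge2$, so Lemma 1 gives
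$$fA_{n+1}\subset A_{n+1}J_n+\sum_jp_jA_n[y_{n+1}].$$
Since $J_{n+1}=(fA_{n+1})^*(fA_{n+1})$, and $p_j^*p_k=0$ for $j\ne k$, we obtain
$$J_{n+1}=N+\sum_jA_n[y_{n+1}]\,p_j^*p_j\,A_n[y_{n+1}].$$
With Lemma 1, this reduces everything to the commutation statement.

Write $p=p_i$. Let $g$ be a generator of $A_n[y_{n+1}]$, and let $g'$ be the same diagram with its last strand placed first. Sliding $g$ through $p$ gives $pg=g'p$ plus corrections. By (1), each correction is obtained from $p$ by replacing $\psi_k$ or $\psi_k\psi_{k+1}$ by a polynomial in the dots on the strands involved. It is therefore a sum of left multiples of elements $f\psi_1\cdots\psi_{k-1}y_k^re(w)$ with $k\le n$, and so lies in $A_{n+1}J_n$.

Applying $*$ gives $gp^*\equiv p^*g'$ modulo $J_nA_{n+1}$. Hence $gp^*p\equiv p^*g'p\equiv p^*pg$ modulo $N$. ∎

## 3. The residue

For a Laurent series $g$ in $z^{-1}$, let $g_+$ be its polynomial part and $\operatorname{Res}g$ its coefficient of $z^{-1}$. Put
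$$\rho_k=(y_k-z)^{-1}=-\sum_{r\ge0}y_k^rz^{-r-1}.$$
Using (2), define
$$\Theta:B\to T_n((z^{-1})),\qquad \Theta(a\psi_nb)=a\rho_nb,\qquad \Theta(g)=g\quad(g\in T_n[z]).$$
This is a map of $T_n[z]$-bimodules, because the relations $\psi_nz=y_n\psi_n-1$ and $z\psi_n=\psi_ny_n-1$ remain true when $\psi_n$ is replaced by $\rho_n$. Since $\rho_n$ has no polynomial part,
$$x=\sigma\pi(x)+\Theta(x)_+\qquad(x\in B). \tag{4}$$
We also apply $\Theta$ to $e_iA_{n+1}e_i$ through its quotient $B$. The next lemma is the main computation of the paper.

**Lemma 3.** *For $x\in e_iA_ne_i$ and any letter $h$,*
$$\Theta\big(\psi_n(x|h)\psi_n\big)=\begin{cases}Q_{ih}(z,y_n)\,\Theta(x)\,e_h,&h\ne i,\\ \rho_n\big(x-\Theta(x)\big)\rho_n\,e_i,&h=i.\end{cases}$$
*On the right, $\Theta(x)$ has coefficients in $T_{n-1}$, and $x$ is read in $T_n$.*

*Proof.* Both sides are $A_{n-1}$-bimodule maps in $x$. By Lemma 1 it suffices to take $x=y_n^k$, or $x=\psi_{n-1}$ crossing two strands labelled $i$. Write $\psi=\psi_{n-1}$.

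Let $h\ne i$ and $Q=Q_{ih}$. For $x=y_n^k$, both sides are $Q(z,y_n)z^k$. For $x=\psi$, the braid relation shows that the left side is
$$\psi\rho_n\psi-\rho_{n-1}\big(Q(y_{n-1},y_n)-Q(z,y_n)\big).$$
Here $\psi$ crosses $i$ with $h$, so $\psi\rho_n\psi=\rho_{n-1}Q(y_{n-1},y_n)$. What remains is $Q(z,y_n)\rho_{n-1}$, as required.

Let $h=i$. Since $\psi_n^2=0$,
$$\psi_ny_n^k\psi_n=\frac{y_n^k-z^k}{y_n-z}\,\psi_n,$$
and $\Theta$ sends this to $\rho_n(y_n^k-z^k)\rho_n$. For $x=\psi$, the braid relation shows that the left side is $\psi\rho_n\psi$. The dot relation gives $\rho_n\psi-\psi\rho_{n-1}=\rho_{n-1}\rho_n$. Using this twice, together with $\psi^2=0$, we get
$$\psi\rho_n\psi=\psi\rho_{n-1}\rho_n=\rho_n(\psi-\rho_{n-1})\rho_n.\qquad∎$$

Put $\Phi=\Phi_n=\Theta(\omega_n)$. This series is central by Lemma 2. Since $\omega_{n-1}$ vanishes in $T_n$, Lemma 3 and (3) give
$$\Phi_0=1,\qquad \Phi_ne_i=\rho_n^2\Phi_{n-1}e_i,\qquad \Phi_ne_h=t_{ih}^{-1}Q_{ih}(z,y_n)\Phi_{n-1}e_h\quad(h\ne i). \tag{5}$$
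On a component of weight $\mu$, we therefore have $\Phi=z^{\mu^i}+\text{lower powers}$. In particular, **$\Phi$ is invertible**.

Define
$$\operatorname{tr}_i(x)=\operatorname{Res}\big(\Theta(x)\Phi^{-1}\big),\qquad c_i=-\pi(\omega)=\sum c_i'\otimes c_i''\in D_{ii}.$$
We drop the subscript $i$ when possible. For $g\in T_n[z]$ we have $\operatorname{tr}(g\omega)=\operatorname{Res}g=0$. By Lemma 2, $\operatorname{tr}$ descends to a $T_n$-bimodule map
$$\operatorname{tr}:e_iT_{n+1}e_i\to T_n,\qquad\text{with}\quad\operatorname{tr}(y_{n+1}x)=\operatorname{tr}(xy_{n+1}). \tag{6}$$
The element $c$ commutes with $T_n$, because $\omega$ does.

Set $(a\otimes b)^*=b^*\otimes a^*$. Then $\omega,\Phi,c$ are fixed by $*$, and $\sigma,\pi,\Theta,\operatorname{tr}$ commute with $*$.

For $a\otimes b\in D_{ij}$ and $v\in T_ne_j$, put $\langle a\otimes b,v\rangle=a\operatorname{tr}_j(bv)$.

**Lemma 4.** *Let $v\in T_ne_j$. If $j\ne i$ and $d\in D_{ij}$, then*
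$$\operatorname{tr}_j\big(\sigma(d)\,v\,\psi_n\big)=t_{ji}\langle d,v\rangle. \tag{7}$$
*If $j=i$ and $x\in B$, then*
$$\operatorname{tr}(x\,v\,\psi_n)=\operatorname{Res}\big(\Theta(x)\Phi^{-1}v\rho_n\big)-\langle\pi x,v\rangle. \tag{8}$$

*Proof.* We have $\sigma(a\otimes b)v\psi_n=a\,\psi_n(bv|i)\psi_n$. Lift $bv$ to $A_n$ and apply Lemma 3 for the colour $j$.

If $j\ne i$, the result is $a\,Q_{ji}(z,y_n)\Theta(bv)$. If $j=i$, it is
$$a\rho_nb\,v\rho_n-a\,\Theta(bv)\rho_n^2.$$
Divide by $\Phi_n$, use (5), and take residues. This gives (7), and also (8) for $x\in\sigma(D_{ii})$. For $x\in T_n[z]$, formula (8) is the definition of $\operatorname{tr}$. ∎

Now take $x=\omega$ in (8). The left side vanishes, because $\omega=0$ in $T_{n+1}$. The right side is $\operatorname{Res}(v\rho_n)+\langle c,v\rangle=-v+\langle c,v\rangle$. Together with its image under $*$, this gives
$$\sum c'\operatorname{tr}(c''v)=v\quad(v\in T_ne_i),\qquad \sum\operatorname{tr}(vc')\,c''=v\quad(v\in e_iT_n). \tag{9}$$
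These are the two zigzag identities.

They also show that each $T^{\underline\lambda}_\mu$ is finite-dimensional. Indeed, in each component $T_ne_i$ is generated over $T_{n-1}$ by finitely many $c'$. For red $\lambda$, Lemma 1 shows that $T_ne_\lambda$ is generated by the $\psi_k\cdots\psi_{n-1}$. Now induct on $n$.

## 4. The action of $\mathcal U$

Assign to $\mu$ the category of finite-dimensional graded $T^{\underline\lambda}_\mu$-modules. Put
$$F_iM=T_{n+1}e_i\otimes_{T_n}M,\qquad E_iM=q_i^{\mu^i-1}e_iM,$$
where in the second formula $\mu$ is the weight of $e_iM$.

The upward dot $y:E_i\to E_i$ and crossing $\psi:E_iE_j\to E_jE_i$ act by left multiplication on the last strands. The cups and caps are the following bimodule maps, with their degrees in weight $\mu$.

| 2-morphism | Bimodule map | Degree |
|---|---|---|
| $\iota:1\to E_iF_i$ | $1\mapsto e_i$ | $d_i(1-\mu^i)$ |
| $m:F_iE_i\to1$ | $a\otimes b\mapsto ab$ | $d_i(1+\mu^i)$ |
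| $\eta:1\to F_iE_i$ | $1\mapsto c$ | $d_i(1+\mu^i)$ |
| $\operatorname{tr}:E_iF_i\to1$ | (6) | $d_i(1-\mu^i)$ |

These are the degrees required in [CL]. They follow from $\deg\omega=2d_i\mu^i$ and the fact that $\Theta$ preserves degree.

Rotating $\psi$ using $(\iota,m)$ gives the sideways crossing $\sigma:F_iE_j\to E_jF_i$ of §2. Rotating it using $(\eta,\operatorname{tr})$ gives the other sideways crossing $\tau:E_jF_i\to F_iE_j$. We also need its mirror image $\tilde\tau(x)=\tau(x^*)^*$. For $x\in e_jT_{n+1}e_i$,
$$\tau(x)=\sum c_i'\otimes\operatorname{tr}_i(\psi_nc_i''x),\qquad \tilde\tau(x)=\sum\operatorname{tr}_j(xc_j'\psi_n)\otimes c_j''.$$

By (9), $\sum\langle d,c_j'\rangle\otimes c_j''=d$ for $d\in D_{ij}$. For $i\ne j$, formula (7) and its mirror image therefore give
$$\tilde\tau\sigma=t_{ji},\qquad\tau\sigma=t_{ij}\qquad\text{on }D_{ij}. \tag{10}$$
For $i=j$, formula (8) gives
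$$\tilde\tau(x)=-\pi x+\operatorname{Res}\Big(\Theta(x)\Phi^{-1}\sum c'\rho_n\otimes c''\Big)\qquad(x\in B). \tag{11}$$

Call $x\in B$ *reduced* if $(\Theta(x)\Phi^{-1})_+=0$. Every class in $e_iT_{n+1}e_i$ has a reduced representative, obtained by subtracting $(\Theta(x)\Phi^{-1})_+\,\omega$. For reduced $x$, the residue in (11) vanishes. Since $*$ preserves reduced elements,
$$\tau(x)=\tilde\tau(x)=-\pi x\qquad(x\text{ reduced}). \tag{12}$$

We now check the defining relations of $\mathcal U$ from [CL, §2]. We write the extended $\mathfrak{sl}_2$ relations in their uniform form, using fake bubbles.

**Quiver Hecke relations.** These are (1).

**Biadjointness.** The pair $(\iota,m)$ is the usual adjunction between induction and restriction. The pair $(\eta,\operatorname{tr})$ is an adjunction by (9).

**Mixed relations.** For $i\ne j$, we need $\tau\sigma=t_{ij}$ on $F_iE_j$ and $\sigma\tau=t_{ij}$ on $E_jF_i$. Both follow from (10), since $\sigma$ is invertible by Lemma 2.

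**Cyclicity.** The $(\iota,m)$-mates of $y$ and $\psi$ are right multiplication by the same elements. By (6) and (9), the $(\eta,\operatorname{tr})$-mate of $y$ is
$$v\mapsto\sum c'\operatorname{tr}(yc''v)=vy.$$
So the two mates of $y$ agree. They define the downward dot.

For $\psi:E_iE_j\to E_jE_i$, we need $t_{ij}^{-1}$ times its $(\eta,\operatorname{tr})$-mate to equal $t_{ji}^{-1}$ times its $(\iota,m)$-mate. The common value is then the downward crossing. The adjunction $(\eta,\operatorname{tr})$ for the colour $j$ gives a bijection
$$\operatorname{Hom}(F_iF_j,F_jF_i)\cong\operatorname{Hom}(E_jF_i,F_iE_j),$$
which sends these two mates to $\tau$ and $\tilde\tau$ respectively. The relation thus reads $t_{ij}^{-1}\tau=t_{ji}^{-1}\tilde\tau$. It follows from (10) if $i\ne j$, and from (12) if $i=j$.

**Bubbles.** For $k\in\mathbb Z$ put
$$\beta_k=\operatorname{Res}(z^k\Phi^{-1}),\qquad\bar\beta_k=\operatorname{Res}(z^k\Phi).$$
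For $k\ge0$, the clockwise bubble with $k$ dots is $\operatorname{tr}(z^k)=\beta_k$. By (4),
$$\omega=\Phi_+-\sigma(c). \tag{13}$$
Applying $\Theta$ gives $\Phi-\Phi_+=-\sum c'\rho_nc''$. Hence the counterclockwise bubble with $k\ge0$ dots is $\sum c'y_n^kc''=\bar\beta_k$.

The series $\Phi^{-1}$ and $\Phi$ have leading terms $z^{-\mu^i}$ and $z^{\mu^i}$. So bubbles of negative degree vanish, and bubbles of degree zero equal $1$. The identity $\Phi\Phi^{-1}=1$ is the infinite Grassmannian relation. It also identifies $\beta_k,\bar\beta_k$ for $k<0$ with the fake bubbles.

**Curls.** The right and left curls on an upward strand are multiplication by $\operatorname{tr}(\psi_n)$ and by $\sigma(c)$. The definition of $\operatorname{tr}$ and (13) give the required formulas:
$$\operatorname{tr}(\psi_n)=-\sum_{r\ge0}y_n^r\beta_{-r-1},\qquad\sigma(c)=\sum_{r\ge0}\bar\beta_{-r-1}y_{n+1}^r.$$

**Decomposition of the identities of $F_iE_i$ and $E_iF_i$.** Putting $x=a\psi_nb$ in (11) gives
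$$\tau\sigma(a\otimes b)=-a\otimes b+\sum_{r,s\ge0}(ay_n^rb)\,\beta_{-r-s-2}\sum c'y_n^s\otimes c''.$$
For reduced $x$ we have $\Theta(x)=\Phi\sum_{s\ge0}\operatorname{tr}(y_{n+1}^sx)z^{-s-1}$. Substituting this and (12) into (4) gives
$$\sigma\tau(x)=-x+\sum_{r,s\ge0}y_{n+1}^r\,\bar\beta_{-r-s-2}\operatorname{tr}(y_{n+1}^sx).$$

These are the last two relations, so $\mathcal U$ acts. Being biadjoint up to shift, $E_i$ and $F_i$ are exact and preserve projectives. This proves (a). ∎

## 5. The Grothendieck group

We prove (b) by induction on $\ell$. For $\ell=0$ both sides are $\mathcal A$. For $\ell\ge1$, put
$$\lambda=\lambda_\ell,\qquad K=K_0(T^{\underline\lambda}),\qquad K'=K_0(T^{(\lambda_1,\dots,\lambda_{\ell-1})}).$$
These are free $\mathcal A$-modules on the indecomposable projectives, taken up to shift.

### The operators

Define $F_\lambda M=T_{n+1}e_\lambda\otimes_{T_n}M$ and $E_\lambda M=e_\lambda M$. These functors add and remove the last red strand. Lemma 2 and its mirror image give
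$$E_\lambda F_\lambda\cong1,\qquad E_\lambda F_i\cong q_i^{-\lambda^i}F_iE_\lambda,\qquad E_iF_\lambda\cong F_\lambda E_i. \tag{14}$$
Since $P_{wh}=F_hP_w$ for every letter $h$, the first two formulas show that $E_\lambda$ preserves projectives. We obtain maps $F_\lambda:K'\to K$ and $E_\lambda:K\to K'$.

For $i\ne j$, Lemma 2 gives $E_jF_i=F_iE_j$ on $K$. For $i=j$, work in weight $\mu$ and take $r\ge|\mu^i|$. Since $\Phi$ has leading term $z^{\mu^i}$, Lemma 2 and (4) give an exact sequence
$$0\to T_n[z]_{<r}\xrightarrow{\ \cdot\,\omega\ }\sigma(D_{ii})\oplus T_n[z]_{<r+\mu^i}\to e_iT_{n+1}e_i\to0,$$
where the subscripts bound the degree in $z$. Tensoring with a projective $P$ yields
$$[e_iF_iP]=q_i^2[F_ie_iP]+\frac{1-q_i^{-2\mu^i}}{1-q_i^{-2}}[P].$$
After multiplication by $q_i^{\mu^i-1}$, this says $E_iF_i-F_iE_i=[\mu^i]_i$.

By (F2), $F_i^r\cong[r]_i!\,F_i^{(r)}$, where $F_i^{(r)}$ is a shift of $T_{n+r}\epsilon_r\otimes_{T_n}-$ and $\epsilon_r$ is placed on $r$ new strands labelled $i$. This idempotent contains the factor $y_{n+1}^{r-1}$. The dot $y_{n+1}$ has positive degree, so it is nilpotent in each component of $T_{n+1}$. Thus $F_i$ is locally nilpotent on $K$. Clearly $E_i$ is too. By (F3),
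$$W=K\otimes_{\mathcal A}\mathbb Q(q)$$
is an integrable $U$-module.

### Two lemmas

**Lemma 5.** $K=U^-_{\mathcal A}\cdot F_\lambda K'$.

*Proof.* We induct on the number $n$ of strands. Let $P$ be an indecomposable projective with simple head $L$.

If $e_\lambda L\ne0$, then up to shift $P=T_n\epsilon$ for an idempotent $\epsilon\in e_\lambda T_ne_\lambda=T_{n-1}$. Hence $[P]\in F_\lambda K'$.

Otherwise, choose $i$ with $e_iL\ne0$. Let $e_{i^r}$ be the idempotent of words ending in $i^r$, and let $\varepsilon(L)=r\ge1$ be maximal with $e_{i^r}L\ne0$. Put $e=e_{i^r}$.

Modulo the ideal generated by $e_{i^{r+1}}$, the algebra $eT_ne$ is a quotient of $T_{n-r}\otimes NH_r$. To see this, factor each basis permutation through a minimal double coset representative for $S_{n-r}\times S_r$. A nontrivial representative moves the strand in position $n-r$ into the last $r$ positions. That strand is then labelled $i$, so the diagram factors through $e_{i^{r+1}}$.

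Thus $eL$ is simple over $T_{n-r}\otimes NH_r$, and symmetric polynomials of positive degree act on it by zero. By (F2), $L'=\epsilon_rL$ is a simple $T_{n-r}$-module with the same endomorphism ring as $L$. It determines $eL$, and so determines $L$ among the simples with $\varepsilon=r$.

Let $P'$ be the projective cover of $L'$. Up to shift,
$$\operatorname{Hom}(F_i^{(r)}P',S)=\operatorname{Hom}(P',\epsilon_rS)$$
for every simple $S$. It follows that $F_i^{(r)}P'$ is the sum of one shifted copy of $P$ and of projectives whose heads have $\varepsilon>r$. Downward induction on $r$, with $i$ fixed, gives $[P]\in\sum_{s\ge r}F_i^{(s)}K$. The induction on $n$ now applies. ∎

**Lemma 6.** *Let $V$ be a weight module. A vector $x\in V\otimes V_\lambda$ that is killed by all $E_i$ and has zero component in $V\otimes v_\lambda$ is zero.*

*Proof.* Suppose $x\ne0$. Choose $\nu$ maximal such that $x$ has a nonzero component $x_\nu\in V\otimes(V_\lambda)_\nu$. The coproduct formula gives $(\tilde K_i\otimes E_i)x_\nu=0$ for all $i$. Only multiples of $v_\lambda$ are killed by all $E_i$ in $V_\lambda$. Hence $\nu=\lambda$, a contradiction. ∎

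### Proof of (b)

By induction, identify $K'$ with the integral form of $V=V_{\lambda_1}\otimes\cdots\otimes V_{\lambda_{\ell-1}}$.

*Construction of the map.* By (14), the map $v\otimes v_\lambda\mapsto F_\lambda v$ is $U^{\ge0}$-linear. The tensor identity $V\otimes M_\lambda\cong U\otimes_{U^{\ge0}}(V\otimes v_\lambda)$ extends it to a $U$-linear map
$$\Psi:V\otimes M_\lambda\to W.$$

Let $U_i\subset U$ be the quantum $\mathfrak{sl}_2$ for $i$. The $U_i$-module $S$ generated by $F_i^{\lambda^i+1}v_\lambda\in M_\lambda$ is simple and infinite-dimensional. For every finite-dimensional $U_i$-submodule $V'\subset V$,
$$\operatorname{Hom}_{U_i}(V'\otimes S,W)\cong\operatorname{Hom}_{U_i}(S,(V')^*\otimes W)=0,$$
because $(V')^*\otimes W$ is locally finite. As $V$ is the sum of such $V'$, we get $\Psi(V\otimes S)=0$.

By the coproduct formulas, $\{u\in M_\lambda:\Psi(V\otimes u)=0\}$ is a submodule. So by (F3), $\Psi$ descends to $V\otimes V_\lambda$. By construction, $\Psi(v_w)=[P_w]$.

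*The image.* The element $\Delta F_i^{(r)}$ equals $1\otimes F_i^{(r)}$ plus integral terms with smaller divided powers in the second factor. Induction on the depth of the weight in that factor gives
$$K'\otimes V_\lambda^{\mathcal A}=U^-_{\mathcal A}(K'\otimes v_\lambda). \tag{15}$$
By Lemma 5, $\Psi$ maps this lattice onto $K$.

*The kernel.* Let $R:V\otimes V_\lambda\to V$ take the coefficient of $v_\lambda$. The coproduct gives $RF_i=q_i^{-\lambda^i}F_iR$. By (14), $E_\lambda\Psi$ satisfies the same rule and agrees with $R$ on $V\otimes v_\lambda$. Hence $E_\lambda\Psi=R$ by (15).

If $\ker\Psi$ were nonzero, it would contain a nonzero vector killed by all $E_i$, since its weights are bounded above. That vector would also be killed by $R$, contradicting Lemma 6.

So $\Psi$ restricts to the required isomorphism of lattices. It is unique because, by (15) and induction, the $v_w$ span over $\mathbb Q(q)$. ∎

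### Proof of (c)

In each component, the natural map $C$ is given by a square Cartan matrix over $\mathcal A$. Its determinant is a unit of $\mathbb Z((q))$ if it is nonzero modulo every maximal ideal. So it suffices to show that $C$ is injective over each residue field $\mathbb F$ of $\mathbb Z((q))$.

The form in (F4) stays nondegenerate over $\mathbb F$. Nonzero quantum integers are units in $\mathbb Z((q))$, so the images of the $F_i$ span all weight spaces of $V_\lambda^{\mathcal A}\otimes\mathbb F$ below $\lambda$. By adjointness, only multiples of $v_\lambda$ are killed by all $E_i$. Thus Lemma 6 holds over $\mathbb F$.

Now induct on the number of strands, for all $\underline\lambda$ at once. The case of no strands is trivial. The functors $E_i$ and $E_\lambda$ are exact and preserve projectives, so they commute with $C$. If $Cx=0$, induction gives $E_ix=0$ for all $i$ and $E_\lambda x=0$. By (b), the identity $E_\lambda\Psi=R$ and Lemma 6, we conclude that $x=0$. ∎

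## References

[Br] J. Brundan, *On the definition of Kac–Moody 2-category*, Math. Ann. 364 (2016); arXiv:1501.00350.

[BSW] J. Brundan, A. Savage, B. Webster, *Heisenberg and Kac–Moody categorification*, Selecta Math. 26 (2020); arXiv:1907.11988.

[CL] S. Cautis, A. Lauda, *Implicit structure in 2-representations of quantum groups*, Selecta Math. 21 (2015); arXiv:1111.1431.

[Ka] M. Kashiwara, *Biadjointness in cyclotomic Khovanov–Lauda–Rouquier algebras*, Publ. RIMS 48 (2012); arXiv:1111.5898.

[KK] S.-J. Kang, M. Kashiwara, *Categorification of highest weight modules via Khovanov–Lauda–Rouquier algebras*, Invent. Math. 190 (2012); arXiv:1102.4677.

[KL1] M. Khovanov, A. Lauda, *A diagrammatic approach to categorification of quantum groups I*, Represent. Theory 13 (2009).

[KL3] M. Khovanov, A. Lauda, *A categorification of quantum $\mathfrak{sl}(n)$*, Quantum Topol. 1 (2010).

[KMPY] M. Kashiwara, T. Miwa, J.-U. Petersen, C. M. Yung, *Perfect crystals and $q$-deformed Fock spaces*, Selecta Math. 2 (1996).

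[L] G. Lusztig, *Introduction to Quantum Groups*, Birkhäuser, 1993.

[R] R. Rouquier, *2-Kac–Moody algebras*, arXiv:0812.5023.

[SVV] P. Shan, M. Varagnolo, E. Vasserot, *On the center of quiver Hecke algebras*, Duke Math. J. 166 (2017); arXiv:1411.4392.

[W1] B. Webster, *Knot invariants and higher representation theory I: diagrammatic and geometric categorification of tensor products*, arXiv:1001.2020.

[W2] B. Webster, *Knot invariants and higher representation theory*, Mem. Amer. Math. Soc. 250 (2017); arXiv:1309.3796.
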